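\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\uk}{\underline{k}}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Exact contraction rates and step-size ranges in bilinear saddle-point problems: A frequency-domain approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the Chambolle--Pock method and two gradient-based variants for the problem $\min_x\max_y f(x)+y^\top Ax-g(y)$, under the three conditions for which Dirren et al.\ proved contractivity. For all step sizes $\tau,\sigma$, we characterize the best worst-case contraction rate over all norms, and we evaluate it in the main cases. We also find the exact step-size range for linear convergence of each method. For Chambolle--Pock, contractivity extends to $\tau\sigma\norm A^2=1$ and can fail in every norm at any larger value, whereas linear convergence persists for $\tau\sigma\norm A^2<4/3$. This settles a question of Dirren et al. Finally, if $g$ is smooth and strongly convex and $A$ is injective, the unmodified method attains the complexity previously obtained with accelerated schemes. In general, no contraction argument can prove this bound.
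\end{abstract}

\section{INTRODUCTION}

This paper concerns first-order methods for
\begin{equation}\label{eq:problem}
\min_{x\in\R^n}\max_{y\in\R^{n'}}\ f(x)+y^\top Ax-g(y),
\end{equation}
with $f,g$ proper, closed and convex, and $A\ne0$. Let $\mu_A=\lambda_{\min}(A^\top A)$. As in \citet{dirren}, we consider three alternative conditions:
\begin{itemize}
\item[C1.] $f$ and $g$ are strongly convex, with moduli $\mu_f,\mu_g>0$.
\item[C2.] $g$ is $L_g$-smooth and $\mu_g$-strongly convex with $\mu_g>0$, and $\mu_A>0$.
\item[C3.] $f$ is $L_f$-smooth, $g$ is $L_g$-smooth, $n=n'$ and $\mu_A>0$.
\end{itemize}
Typical instances are Huber-regularized image denoising (C1), optimization with affine inequality constraints (C2), and policy evaluation (C3). The relevant condition numbers are
\[
\gamma=\frac{\sqrt{\mu_f\mu_g}}{\norm A},\qquad \kappa=\frac{L_g}{\mu_g},\qquad \chi=\frac{\norm A}{\sqrt{\mu_A}},\qquad \Lambda=\frac{\sqrt{L_fL_g}}{\norm A}.
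\]

The main theorem of \citet{dirren} states that, under each condition, three primal-dual algorithms are contractive for suitable step sizes $\tau,\sigma$. Its rates are upper bounds and require $\tau\sigma\norm A^2<1$. Their Remark~1 leaves open the cases $\tau\sigma\norm A^2=1$ and $\tau\sigma\norm A^2<4/3$. We replace these sufficient conditions by necessary and sufficient ones; see Table~\ref{tab}.

\begin{table}[t]\small\centering
\caption{Earlier and new results. The entries marked $\dagger$ result from the constants $R_2,R_3$ of \citet{dirren} when $\norm A$ and the smoothness constants equal one. The numbers $\alpha,\beta$ are defined in \eqref{eq:ab}.}\label{tab}
\vspace{0.5em}
\begin{tabular}{llll}
\toprule
Asm. & Quantity & Earlier bound & This paper\\
\midrule
C1 & Chambolle--Pock contraction rate $\rho$, $\gamma\le1$ & $(1+\gamma/2)^{-1}$ & $(1+2\gamma)^{-1/2}$, exact\\
C2 & Chambolle--Pock $1/(1-\rho)$ & $\chi^8\kappa^2$ $\dagger$ & $\Theta(\chi\sqrt\kappa+\chi^{4/3}\kappa^{1/3})$\\
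C2 & Chambolle--Pock iterations per digit & $O(\chi\sqrt\kappa+\chi^2)$ & $O(\chi\sqrt\kappa)$\\
C3 & Chambolle--Pock $1/(1-\rho)$ & $\chi^8$ $\dagger$ & $\Theta(\chi^2\max\{1,\Lambda\})$\\
all & $\tau\sigma\norm A^2$, methods with gradient steps & up to $\alpha\beta$ with $\mu_f=0$ & $<\frac43\alpha\beta$, exact\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}
Linear convergence under C1 goes back to \citet{cp11}. Under C2, proximal primal-dual methods with tuned extrapolation need $O((\chi\sqrt\kappa+\chi^2)\log\frac1\varepsilon)$ iterations \citep{wang,sadiev}. The lower bound for gradient-based methods is $\Omega(\chi\sqrt\kappa\log\frac1\varepsilon)$ products with $A$ and $A^\top$. It is attained with Chebyshev inner loops for affine $f$ \citep{salim}, and by the two accelerated algorithms of \citet{ligrigas} for general $f$; see also \citet{csr}. Under C3, the accelerated method of \citet{kovalev} needs $O(\chi^2\max\{1,\Lambda\}\log\frac1\varepsilon)$ iterations. Tight contraction factors are known for Douglas--Rachford splitting \citep{ryu}. For primal-dual methods, one-step Euclidean factors were computed numerically by \citet{bousselmi}.

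For merely convex $f,g$, the Chambolle--Pock method converges when $\tau\sigma\norm A^2<4/3$, and this constant is sharp \citep{he,liyan22,banert}; \citet{upadhyaya} treats small extrapolation parameters. When $f$ has a smooth part handled by gradient steps, the standard condition is $\tau\sigma\norm A^2+\tau L_f/2<1$ \citep{condat,vu}. This is still the condition used by \citet{daiyan}.

Our tools come from robust control. Quadratic constraints were brought to the analysis of algorithms by \citet{lessard}. That constant multipliers are lossless against time-varying uncertainty is due to \citet{megretski} and \citet{shamma}, and our converse follows their separation argument. \citet{davydov} characterize contractivity of Lur'e systems in a prescribed quadratic norm.

\subsection{Contributions}
\begin{itemize}
\item We characterize the optimal contraction rate of the three algorithms of \citet{dirren}, for all step sizes. A quadratic norm approaches it. An explicit pair of convex functions shows that no norm does better.
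\item We evaluate this rate for Chambolle--Pock. We obtain the exact optimum under C1, its order under C2 and C3, and closed-form step-size ranges under C1 and C2.
\item We find the exact range of linear convergence of all three algorithms. The proof also enlarges the Condat--V\~u condition to the sharp $\frac34\tau\sigma\norm A^2+\tau L_f/2<1$.
\item We remove the term $\chi^2$ from the complexity of Chambolle--Pock under C2.
\end{itemize}
Section~\ref{sec:strategy} presents the method of analysis, Section~\ref{sec:main} the results, and Section~\ref{sec:ext} an extension and the questions that remain. Proofs are in the appendix.

\subsection{Preliminaries}
\paragraph{Notation.} We write $\norm\cdot$ for the Euclidean norm, $\norm u_\Psi^2=u^*\Psi u$, and $1/\infty=0$. A map is \emph{contractive} in a norm if it is $\rho$-Lipschitz in that norm for some $\rho<1$.

\paragraph{Function classes.} Fix $0\le\mu_f<L_f\le\infty$ and $0\le\mu_g<L_g\le\infty$. A pair $(f,g)$ is \emph{admissible} if it has these strong convexity and smoothness constants, where $\mu=0$ and $L=\infty$ impose nothing. We say that the constants are \emph{minimal} for a condition if those it does not mention take these void values.

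\paragraph{Operator theory.} Let a function be $m$-strongly convex and $M$-smooth. If $s$ is a difference of subgradients at two points with difference $\xi$, then
\begin{equation}\label{eq:sector}
\ip{s-m\xi}{\xi-s/M}\ge0
\end{equation}
\citep[Th.~2.1.12]{nesterov}. Let $F(x,y)=(\partial f(x)+A^\top y,\ \partial g(y)-Ax)$. Under C1, C2 or C3, $F$ has a unique zero $\omega^\star$, which solves \eqref{eq:problem}, and there is $C$ such that
\begin{equation}\label{eq:IL}
\norm{\omega-\omega^\star}\le C\norm v\quad\text{for all }\omega\text{ and all }v\in F(\omega).
\end{equation}
Under C1 this follows from strong monotonicity. For C2 and C3, see \citet[Lemmas~1, 2 and App.~A.1]{dirren}.

\section{UNIFIED ANALYSIS STRATEGY}\label{sec:strategy}

\paragraph{Algorithms.} Each algorithm iterates a map $T:(x,y)\mapsto(x^+,y^+)$ made of two steps:
\begin{align*}
x^+&=\prox_{\tau f}(x-\tau A^\top y) &&\text{or}& x^+&=x-\tau(\nabla f(x)+A^\top y),\\
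y^+&=\prox_{\sigma g}(y+\sigma A(2x^+-x)) &&\text{or}& y^+&=y-\sigma(\nabla g(y)-A(2x^+-x)).
\end{align*}
\emph{Algorithm~1} (Chambolle--Pock) takes both proximal steps. \emph{Algorithm~2} (semi-implicit) takes the proximal step in $x$ and the gradient step in $y$. \emph{Algorithm~3} takes both gradient steps. A gradient step presupposes a finite smoothness constant.

From now on we use the variables $(x/\sqrt\tau,y/\sqrt\sigma)$. Both step sizes then equal one, and the data become
\[
K=\sqrt{\tau\sigma}A,\qquad m_f=\tau\mu_f,\quad M_f=\tau L_f,\qquad m_g=\sigma\mu_g,\quad M_g=\sigma L_g.
\]
We set $k=\norm K$, $\uk=\sqrt{\tau\sigma\mu_A}$ and $\Phi=\left[\begin{smallmatrix}I&-K^\top\\-K&I\end{smallmatrix}\right]$. Thus $k^2=\tau\sigma\norm A^2$, and $0\preceq\Phi\preceq2I$ when $k\le1$.

\paragraph{Main idea.} For real or complex vectors $\omega=(x,y)$ and $\omega^+=(x^+,y^+)$, define
\begin{equation}\label{eq:st}
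s=x-x^+-K^\top y,\qquad t=y-y^++K(2x^+-x).
\end{equation}
Let $\tilde x=x^+$ if the $x$-step is proximal and $\tilde x=x$ otherwise, and define $\tilde y$ likewise. Consider the quadratic forms
\[
q_f(\omega,\omega^+)=\re\ip{s-m_f\tilde x}{\tilde x-s/M_f},\qquad q_g(\omega,\omega^+)=\re\ip{t-m_g\tilde y}{\tilde y-t/M_g},
\]
and put $Q_\lambda=\lambda q_f+q_g$. If $\omega$ is the difference of two points and $\omega^+$ is the difference of their images under $T$, then $q_f,q_g\ge0$ by \eqref{eq:sector}. We test these constraints on \emph{modes} $(\omega,\omega^+)=(zZ,Z)$, with $z\in\mathbb C$ and $Z=(X,Y)$ complex.

\begin{definition}
A radius $r>0$ is \emph{feasible} if there is $\lambda>0$ such that
\begin{equation}\label{eq:fdi}
Q_\lambda(zZ,Z)<0\quad\text{for all }|z|\le r\text{ and }Z\neq0.
\end{equation}
We let $r^\star$ be the supremum of the feasible radii, and $\rho^\star=1/r^\star$.
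\end{definition}

At $z=0$, the form $q_f$ is a negative multiple of $\norm X^2$ and $q_g$ is negative definite on $\{X=0\}$, so a large $\lambda$ works. By compactness, the feasible radii form the nonempty interval $(0,r^\star)$. The singular value decomposition of $K$ splits \eqref{eq:fdi} into blocks of size at most $2\times2$. On a circle $|z|=r$, the determinant of each block is a polynomial of degree at most two in $\re z$.

The first proposition turns \eqref{eq:fdi} into a norm. Let $T_0$ be the linear iteration for $f=\frac{m_f}2\norm\cdot^2$ and $g=\frac{m_g}2\norm\cdot^2$.

\begin{proposition}\label{prop:kyp}
For $r,\lambda>0$, the following are equivalent:
\begin{itemize}
\item[(a)] condition \eqref{eq:fdi};
\item[(b)] the inequality in \eqref{eq:fdi} holds on $|z|=r$, and $T_0$ has spectral radius less than $1/r$;
\item[(c)] there is $\Psi\succ0$ with $r^2\norm{\omega^+}_\Psi^2-\norm\omega_\Psi^2+Q_\lambda(\omega,\omega^+)<0$ for all $(\omega,\omega^+)\ne0$.
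\end{itemize}
\end{proposition}

The second shows that the constraints $q_f,q_g\ge0$ lose nothing, in any norm. With $\mathbb B$ the Euclidean unit ball, define the admissible pair
\[
f_\circ=\tfrac{m_f}2\norm\cdot^2+\tfrac{M_f-m_f}2\dist(\cdot,\mathbb B)^2,\qquad g_\circ=\tfrac{m_g}2\norm\cdot^2+\tfrac{M_g-m_g}2\dist(\cdot,\mathbb B)^2,
\]
where an infinite coefficient gives the indicator function of $\mathbb B$.

\begin{proposition}\label{prop:real}
Let $n,n'\ge2$ and let $\nn\cdot$ be any norm. Assume one of the following:
\begin{itemize}
\item[\textup{H1.}] $T$ is $\rho$-Lipschitz in $\nn\cdot$ for every admissible pair.
\item[\textup{H2.}] $T$ is $\rho$-Lipschitz in $\nn\cdot$ for $(f_\circ,g_\circ)$, and, in the case of Algorithm~1, $\Phi$ is invertible.
\end{itemize}
Then $\nn{\omega^+}\le\rho\nn\omega$ for all real $(\omega,\omega^+)$ with $q_f\ge0$ and $q_g\ge0$.
\end{proposition}

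Linear convergence is weaker than contractivity, and a different quantity governs it. Set
\begin{equation}\label{eq:ab}
\alpha=\begin{cases}1+\tau\mu_f/2&\text{proximal $x$-step},\\1-\tau L_f/2&\text{gradient $x$-step},\end{cases}\qquad
\beta=\begin{cases}1+\sigma\mu_g/2&\text{proximal $y$-step},\\1-\sigma L_g/2&\text{gradient $y$-step}.\end{cases}
\end{equation}
The next statement summarizes Theorems~\ref{thm:exact} and~\ref{thm:range} informally.

\begin{theorem}
Under C1, C2 or C3, for each of Algorithms~1--3 and all $\tau,\sigma>0$:
\begin{itemize}
\item the best contraction rate that can be guaranteed, in any norm, is $\rho^\star$;
\item linear convergence is guaranteed if and only if $\alpha,\beta>0$ and $\tau\sigma\norm A^2<\frac43\alpha\beta$.
\end{itemize}
\end{theorem}

\section{MAIN RESULTS}\label{sec:main}

\subsection{The exact contraction rate}
Let $A^{(6)}$ be the block-diagonal matrix made of six copies of $A$. It has the same $\norm A$, $\mu_A$ and $\rho^\star$ as $A$.

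\begin{theorem}[Exact rate]\label{thm:exact}
Fix one of Algorithms~1--3, the matrix $A$, the constants and $\tau,\sigma>0$.
\begin{itemize}
\item[(i)] For every $\rho>\rho^\star$ there is $\Psi\succ0$ such that $T$ is $\rho$-Lipschitz in $\norm\cdot_\Psi$ for all admissible pairs.
\item[(ii)] If, for the coupling matrix $A^{(6)}$, hypothesis H1 or H2 holds in some norm, then $\rho\ge\rho^\star$.
\end{itemize}
\end{theorem}

Under H2 the lower bound concerns a single problem, so it also covers norms tailored to that problem.

\subsection{Contractivity under C1, C2 and C3}

\begin{theorem}[Algorithm~1 under C1]\label{thm:C1}
Assume C1 with minimal constants.
\begin{itemize}
\item[(i)] Let $a=\sqrt{m_fm_g}$ and $b=\sqrt{(2+m_f)(2+m_g)}$. Then $\rho^\star<1$ if and only if
\[
\tau\sigma\norm A^2<\begin{cases}(b-a)(b+3a)/4&\text{if }b>3a,\\ b^2/3&\text{if }b\le3a.\end{cases}
\]
The right-hand side is larger than one.
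\item[(ii)] The best rate over all step sizes is
\[
\min_{\tau,\sigma>0}\rho^\star=\begin{cases}(1+2\gamma)^{-1/2}&\text{if }\gamma\le1,\\(2+\gamma^2)^{-1/2}&\text{if }\gamma\ge1.\end{cases}
\]
It is attained when $\tau\mu_f=\sigma\mu_g$ and $\tau\sigma\norm A^2=\max\{1,\gamma^2\}$.
\end{itemize}
\end{theorem}

This is below the rate $(1+\gamma/2)^{-1}$ of \citet{dirren} for every $\gamma$, and it halves the iteration count as $\gamma\to0$. The value $(1+2\gamma)^{-1/2}$ agrees with the Douglas--Rachford factor of \citet{ryu}, which transfers to a seminorm at $k=1$ through the equivalence of \citet{oconnor}. What is new in (ii) is the optimality over all step sizes and norms, and the regime $\gamma>1$.

\begin{theorem}[Step-size ranges under C2]\label{thm:C2}
Assume C2 with minimal constants, and write $m=\sigma\mu_g$, $M=\sigma L_g$. For Algorithm~2, let $M<2$. Then $\rho^\star<1$ if and only if $\tau\sigma\norm A^2<\bar k^2$, where $\bar k^2$ is as follows:
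\[
\begin{array}{l|cc}
&\kappa\le4&\kappa\ge4\\\hline
\text{Algorithm 1}&\frac23(2+m)&\dfrac{(2+m)(2+M)}{3+2(M+m-\sqrt{mM})}\rule{0pt}{20pt}\\[10pt]
\text{Algorithm 2}&\frac23(2-M)&\dfrac{2(2-m)(2-M)}{6+M+m-4\sqrt{mM}}
\end{array}
\]
\end{theorem}

For the rates under C2 and C3, define
\begin{align*}
\delta_2&=\min\Big\{1,\ \sigma\mu_g,\ \frac{\tau\mu_A}{L_g},\ \sigma\sqrt{\tau\mu_A\mu_g}\Big\},&\mathcal N_2&=\max\{\chi\sqrt\kappa,\ \chi^{4/3}\kappa^{1/3}\},\\
\delta_3&=\frac{\tau\sigma\mu_A}{\max\{1,\tau L_f,\sigma L_g\}},&\mathcal N_3&=\chi^2\max\{1,\Lambda\}.
\end{align*}

\begin{theorem}[Algorithm~1 under C2 and C3]\label{thm:order}
Let $i\in\{2,3\}$ and assume C$i$ with minimal constants. Then $1-\rho^\star\le4\delta_i$ for all step sizes, and $1-\rho^\star\ge\delta_i/34$ whenever $\tau\sigma\norm A^2\le1$. Moreover,
\[
\frac1{34\,\mathcal N_i}\le\sup_{\tau,\sigma>0}(1-\rho^\star)\le\frac8{\mathcal N_i}.
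\]
The lower bound holds for $\tau\sigma\norm A^2=1$, with $\tau=L_g/(\mu_A\mathcal N_2)$ under C2 and $\tau L_f=\sigma L_g$ under C3.
\end{theorem}

Hence Algorithm~1 is contractive at $\tau\sigma\norm A^2=1$ under each of the three conditions, although $\Phi$ is then singular. No larger constant works for all problems.

\begin{proposition}[Failure of contractivity]\label{prop:fail}
For every $\tau,\sigma>0$ and $k>1$, there is a problem with $n=n'=2$ and $\tau\sigma\norm A^2=k^2$ that satisfies C1, C2 and C3, and for which Algorithm~1 is not contractive in any norm.
\end{proposition}

\subsection{Linear convergence}

\begin{theorem}[Exact range]\label{thm:range}
Fix one of Algorithms~1--3, and let $A$ and the constants satisfy C1, C2 or C3. If
\begin{equation}\label{eq:range}
\alpha>0,\qquad\beta>0,\qquad\tau\sigma\norm A^2<\tfrac43\alpha\beta,
\end{equation}
then for every admissible pair there are $C>0$ and $\varrho<1$ such that $\norm{\omega_j-\omega^\star}\le C\varrho^j\norm{\omega_0-\omega^\star}$ along all runs $(\omega_j)$. If \eqref{eq:range} fails, some admissible quadratic pair has a run that does not converge.
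\end{theorem}

For Algorithm~1, condition \eqref{eq:range} reads $3\tau\sigma\norm A^2<(2+\tau\mu_f)(2+\sigma\mu_g)$, so it covers all of $\tau\sigma\norm A^2<4/3$. With Proposition~\ref{prop:fail}, this answers the question of \citet{dirren}: linear convergence extends to that range, and contractivity does not. The proof uses monotonicity between consecutive iterates, a device we borrow from the large-step analyses of \citet{liyan21} and \citet{he}.

The two notions also differ in speed.

\begin{theorem}[Complexity of Algorithm~1 under C2]\label{thm:fast}
Assume C2 and $\tau\sigma\norm A^2\le1$, and let $\delta=\min\{\sigma\mu_g,\tau\mu_A/L_g\}$. Then
\[
\sum_{j\ge1}\norm{\omega_j-\omega^\star}^2\le\frac{20}\delta\norm{\omega_0-\omega^\star}_\Phi^2,
\]
and $\norm{\omega_j-\omega^\star}_\Phi^2$ is at least halved every $\lceil80/\delta\rceil$ iterations. In particular, with
\[
\tau=\frac{L_g}{2\mu_A\chi\sqrt\kappa},\qquad\sigma=\frac1{2\mu_g\chi\sqrt\kappa},
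\]
the distance to $\omega^\star$ is reduced by a factor $\varepsilon\le\frac12$ in $O(\chi\sqrt\kappa\log\frac1\varepsilon)$ iterations.
\end{theorem}

This is the order of the lower bound in \citet{salim} and \citet{ligrigas}. Here it is reached with no momentum, restart or inner loop, and with $f$ an arbitrary closed convex function. When $\chi\gg\sqrt\kappa$ we have $\mathcal N_2\gg\chi\sqrt\kappa$, so by Theorem~\ref{thm:order} no norm certifies this speed by contraction. The proof pairs each subgradient of $f$ with a weighted average of earlier iterates, in the manner of \citet{zames}.

\section{EXTENSIONS}\label{sec:ext}

The proof of Theorem~\ref{thm:range} applies to the full Condat--V\~u method, without C1--C3.

\begin{corollary}\label{cor:cv}
Let $f=f_1+f_2$ and $g=g_1+g_2$. Let $f_1,g_1$ be proper, closed and strongly convex with moduli $\mu_f,\mu_g\ge0$, and let $f_2,g_2$ be convex and smooth with finite constants $L_f,L_g\ge0$. Suppose that \eqref{eq:problem} has a saddle point and that \eqref{eq:range} holds with $\alpha=1+\tau(\mu_f-L_f)/2$ and $\beta=1+\sigma(\mu_g-L_g)/2$. Then the iteration (in the original variables)
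\[
x^+=\prox_{\tau f_1}(x-\tau\nabla f_2(x)-\tau A^\top y),\qquad y^+=\prox_{\sigma g_1}(y-\sigma\nabla g_2(y)+\sigma A(2x^+-x))
\]
converges to a saddle point. If \eqref{eq:range} fails, it does not converge on some quadratic problem.
\end{corollary}

For $\mu_f=\mu_g=L_g=0$, the condition is $\frac34\tau\sigma\norm A^2+\tau L_f/2<1$.

Some questions remain. Outside the cases of Theorems~\ref{thm:C1} and~\ref{thm:C2}, and in particular under C3, the exact range of contractivity is given by \eqref{eq:fdi} and not by a closed formula. The numerical constants in Theorems~\ref{thm:order} and~\ref{thm:fast} are not optimized. Finally, for Algorithm~1 with singular $\Phi$, we prove the lower bound of Theorem~\ref{thm:exact} only for norms common to the whole class.

\begin{thebibliography}{99}\small
\bibitem[Banert et al.(2023)]{banert} S.~Banert, M.~Upadhyaya, P.~Giselsson. The Chambolle--Pock method converges weakly with $\theta>1/2$ and $\tau\sigma\|L\|^2<4/(1+2\theta)$. arXiv:2309.03998.
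\bibitem[Bousselmi et al.(2024)]{bousselmi} N.~Bousselmi, N.~Pustelnik, J.~M.~Hendrickx, F.~Glineur. Comparison of proximal first-order primal and primal-dual algorithms via performance estimation. arXiv:2403.10209.
\bibitem[Chambolle and Pock(2011)]{cp11} A.~Chambolle, T.~Pock. A first-order primal-dual algorithm for convex problems with applications to imaging. \emph{J. Math. Imaging Vis.} 40.
\bibitem[Condat(2013)]{condat} L.~Condat. A primal-dual splitting method for convex optimization involving Lipschitzian, proximable and linear composite terms. \emph{J. Optim. Theory Appl.} 158.
\bibitem[Condat et al.(2026)]{csr} L.~Condat, A.~Sadiev, P.~Richt\'arik. A Nesterov-accelerated primal-dual splitting algorithm for convex nonsmooth optimization. arXiv:2604.09245.
\bibitem[Dai and Yan(2026)]{daiyan} S.~Dai, M.~Yan. Unified ergodic primal-dual gap rates with unhalved primal stepsizes. arXiv:2606.21482.
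\bibitem[Davydov and Bullo(2024)]{davydov} A.~Davydov, F.~Bullo. Exponential stability of parametric optimization-based controllers via Lur'e contractivity. arXiv:2403.08159.
\bibitem[Dirren et al.(2025)]{dirren} C.~Dirren, M.~Bianchi, P.~D.~Grontas, J.~Lygeros, F.~D\"orfler. Contractivity and linear convergence in bilinear saddle-point problems: An operator-theoretic approach. \emph{AISTATS}. arXiv:2410.14592.
\bibitem[He et al.(2022)]{he} B.~He, F.~Ma, S.~Xu, X.~Yuan. A generalized primal-dual algorithm with improved convergence condition for saddle point problems. \emph{SIAM J. Imaging Sci.} 15.
\bibitem[Kovalev et al.(2022)]{kovalev} D.~Kovalev, A.~Gasnikov, P.~Richt\'arik. Accelerated primal-dual gradient method for smooth and convex-concave saddle-point problems with bilinear coupling. \emph{NeurIPS}.
\bibitem[Lessard et al.(2016)]{lessard} L.~Lessard, B.~Recht, A.~Packard. Analysis and design of optimization algorithms via integral quadratic constraints. \emph{SIAM J. Optim.} 26.
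\bibitem[Li and Grigas(2026)]{ligrigas} M.~Li, P.~Grigas. Direct spectral acceleration of first-order methods for saddle point problems with bilinear coupling. arXiv:2602.23727.
\bibitem[Li and Yan(2021)]{liyan21} Z.~Li, M.~Yan. New convergence analysis of a primal-dual algorithm with large stepsizes. \emph{Adv. Comput. Math.} 47.
\bibitem[Li and Yan(2022)]{liyan22} Y.~Li, M.~Yan. On the improved conditions for some primal-dual algorithms. arXiv:2201.00139.
\bibitem[Megretski and Treil(1993)]{megretski} A.~Megretski, S.~Treil. Power distribution inequalities in optimization and robustness of uncertain systems. \emph{J. Math. Systems Estim. Control} 3.
\bibitem[Nesterov(2004)]{nesterov} Y.~Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer.
\bibitem[O'Connor and Vandenberghe(2020)]{oconnor} D.~O'Connor, L.~Vandenberghe. On the equivalence of the primal-dual hybrid gradient method and Douglas--Rachford splitting. \emph{Math. Program.} 179.
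\bibitem[Rantzer(1996)]{rantzer} A.~Rantzer. On the Kalman--Yakubovich--Popov lemma. \emph{Systems Control Lett.} 28.
\bibitem[Ryu et al.(2020)]{ryu} E.~K.~Ryu, A.~B.~Taylor, C.~Bergeling, P.~Giselsson. Operator splitting performance estimation: Tight contraction factors and optimal parameter selection. \emph{SIAM J. Optim.} 30.
\bibitem[Sadiev et al.(2022)]{sadiev} A.~Sadiev, D.~Kovalev, P.~Richt\'arik. Communication acceleration of local gradient methods via an accelerated primal-dual algorithm with inexact prox. \emph{NeurIPS}.
\bibitem[Salim et al.(2022)]{salim} A.~Salim, L.~Condat, D.~Kovalev, P.~Richt\'arik. An optimal algorithm for strongly convex minimization under affine constraints. \emph{AISTATS}.
\bibitem[Shamma(1994)]{shamma} J.~S.~Shamma. Robust stability with time-varying structured uncertainty. \emph{IEEE Trans. Automat. Control} 39.
\bibitem[Upadhyaya(2026)]{upadhyaya} M.~Upadhyaya. The Chambolle--Pock method converges weakly with $0<\theta\le1/2$ and $\tau\sigma\|L\|^2<4\theta(2-\theta)/(1-2\theta+9\theta^2-4\theta^3)$. arXiv:2604.06423.
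\bibitem[V\~u(2013)]{vu} B.~C.~V\~u. A splitting algorithm for dual monotone inclusions involving cocoercive operators. \emph{Adv. Comput. Math.} 38.
\bibitem[Wang and Xiao(2017)]{wang} J.~Wang, L.~Xiao. Exploiting strong convexity from data with primal-dual first-order algorithms. \emph{ICML}.
\bibitem[Zames and Falb(1968)]{zames} G.~Zames, P.~L.~Falb. Stability conditions for systems with monotone and slope-restricted nonlinearities. \emph{SIAM J. Control} 6.
\end{thebibliography}

\appendix
\section{Background Material}

\subsection{The Kalman--Yakubovich--Popov lemma}
The following is the strict discrete-time lemma of \citet[Th.~2]{rantzer}, for state matrix $0$ and input matrix $rI$.

\begin{lemma}\label{lem:kyp}
Let $Q$ be a real quadratic form on $\R^d\times\R^d$ whose Hermitian extension satisfies $Q(zZ,Z)<0$ for all $|z|=r$ and $Z\ne0$. Then there is a real symmetric $\Psi$ such that $r^2v^\top\Psi v-u^\top\Psi u+Q(u,v)<0$ for all $(u,v)\ne0$.
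\end{lemma}

\subsection{Identities for modes}
On a mode $(zZ,Z)$, write $p=1-z$. Then \eqref{eq:st} becomes
\begin{equation}\label{eq:mode}
s=-pX-zK^\top Y,\qquad t=-pY+(1+p)KX,
\end{equation}
that is, $(s,t)=-p\Phi Z-(K^\top Y,-KX)$. In particular,
\begin{equation}\label{eq:power}
-\re\ip sX-\re\ip tY=\re p\,\norm Z_\Phi^2.
\end{equation}
Let $z_f=1$ for a proximal $x$-step and $z_f=z$ otherwise, so that $\tilde x=z_fX$. Define $z_g$ likewise. Along a pair of singular vectors of $K$ with singular value $k'$, we treat $X,Y$ as scalars. The equations $s=a\tilde x$, $t=b\tilde y$ then have a solution $Z\ne0$ if and only if
\begin{equation}\label{eq:char}
(p+az_f)(p+bz_g)+k'^2z(2-z)=0.
\end{equation}

\section{Omitted Proofs}
The proof of Theorem~\ref{thm:range} is independent of the other results. It is used in the proofs of Theorems~\ref{thm:C2}, \ref{thm:order} and~\ref{thm:fast}.

\subsection{Proof of Proposition~\ref{prop:kyp}}
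Note that $q_f=q_g=0$ on every pair $(\omega,T_0\omega)$.

(a)$\Rightarrow$(b). If $T_0Z=Z/z$ with $Z\neq0$ and $0<|z|\le r$, then $Q_\lambda(zZ,Z)=0$, contrary to (a).

(b)$\Rightarrow$(c). Lemma~\ref{lem:kyp} gives a symmetric $\Psi$ satisfying the inequality. Taking $\omega^+=T_0\omega$ gives $\Psi-r^2T_0^\top\Psi T_0\succ0$. Since $rT_0$ has spectral radius less than one, $\Psi\succ0$.

(c)$\Rightarrow$(a). The inequality extends to complex vectors. It gives $Q_\lambda(zZ,Z)<(|z|^2-r^2)\norm Z_\Psi^2\le0$. \qed

\subsection{Proof of Proposition~\ref{prop:real}}
The $x$-step applies one nonlinear map to an input $u$. For a gradient step, the input is $u=x$ and the output is $s$; set $(c_0,c_1)=(m_f,M_f)$. For a proximal step, the input is $u=x-K^\top y$ and the output is $x^+$; set $(c_0,c_1)=(\frac1{1+m_f},\frac1{1+M_f})$. For a unit vector $e$, let
\[
C_e=c_0I+(c_1-c_0)ee^\top.
\]
This is the map in question for $f_e=\frac{m_f}2\norm\cdot^2+\frac{M_f-m_f}2\ip e\cdot^2$, where the last term is the indicator of $e^\perp$ if $M_f=\infty$. Define $C'_{e'}$ and $g_{e'}$ in the same way for the $y$-step. Let $J_{e,e'}$ be the linear iteration of the admissible pair $(f_e,g_{e'})$.

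We claim that $J_{e,e'}$ has operator norm at most $\rho$ with respect to $\nn\cdot$. Under H1 this is immediate. Under H2, the nonlinear map for $f_\circ$ is $u\mapsto c_0u+(c_1-c_0)(u-\Pi u)$, where $\Pi$ is the projection onto a ball centered at $0$. This map is smooth outside the ball. Its Jacobian tends to $C_e$ as $u$ approaches the ball from outside along the ray through $e$. The same holds for $g_\circ$. The inputs $(u,v)$ of the two maps can be prescribed freely:
\begin{itemize}
\item for Algorithm~3, $(u,v)=(x,y)$;
\item for Algorithm~2, $(u,v)=(x-K^\top y,y)$;
\item for Algorithm~1, $(u,v-2K\prox_{f_\circ}(u))=\Phi\omega$, and $\Phi$ is invertible.
\end{itemize}
So $J_{e,e'}$ is a limit of Jacobians of $T$, and the claim follows.

Now let $(\omega,\omega^+)$ satisfy $q_f,q_g\ge0$. Call $o$ the output of the $x$-step ($s$ or $x^+$). Then $q_f$ is a positive multiple of $\ip{o-c_0u}{c_1u-o}$, so $o$ lies in the ball with diameter $[c_0u,c_1u]$. As $e$ varies, the points $C_eu$ cover the boundary of this ball. Hence $o=\sum_i\pi_iC_{e_i}u$ for some convex weights $\pi_i$. Likewise, the output of the $y$-step is $\sum_l\pi'_lC'_{e'_l}v$. The matrix $J_{e,e'}$ is affine in each of $C_e$ and $C'_{e'}$ separately. Therefore $\omega^+=\sum_{i,l}\pi_i\pi'_lJ_{e_i,e'_l}\omega$, and $\nn{\omega^+}\le\rho\nn\omega$. \qed

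\subsection{Proof of Theorem~\ref{thm:exact}}
(i) The radius $r=1/\rho$ is feasible. Apply Proposition~\ref{prop:kyp}(c) to the difference of two points and the difference of their images, for which $Q_\lambda\ge0$.

(ii) Let $r>0$ with $r\rho<1$. We show that $r$ is feasible. For the matrix $A$, consider the compact set
\[
\Gamma=\{(q_f,q_g)(zZ,Z):|z|=r,\ \norm Z=1\}\subset\R^2.
\]
Suppose that its convex hull meets $[0,\infty)^2$. By Carath\'eodory's theorem there are three modes with $|z_i|=r$ and the $Z_i$ not all zero, such that $\sum_iq_f(z_iZ_i,Z_i)\ge0$ and $\sum_iq_g(z_iZ_i,Z_i)\ge0$. Let $\omega_j$ collect the real and imaginary parts of $z_i^{-j}Z_i$ for $i=1,2,3$. This is a real vector for the coupling matrix $A^{(6)}$, and
\[
q_f(\omega_j,\omega_{j+1})=r^{-2j-2}\sum_iq_f(z_iZ_i,Z_i)\ge0.
\]
The same holds for $q_g$. Proposition~\ref{prop:real} gives $\nn{\omega_j}\le\rho^j\nn{\omega_0}$ for all $j$. This contradicts $\norm{\omega_j}=r^{-j}\norm{\omega_0}$.

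So the convex hull of $\Gamma$ is strictly separated from $[0,\infty)^2$: there are $\lambda_1,\lambda_2\ge0$ with $\lambda_1q_f+\lambda_2q_g<0$ on $\Gamma$. By compactness we can take both positive. Proposition~\ref{prop:real}, applied to the pairs $(\omega,T_0\omega)$, shows that $T_0$ has spectral radius at most $\rho<1/r$. Thus Proposition~\ref{prop:kyp}(b) holds with $\lambda=\lambda_1/\lambda_2$. \qed

\subsection{Proof of Theorem~\ref{thm:C1}}
Let $c=\re z$. By \eqref{eq:mode},
\[
-Q_\lambda=\lambda(1+m_f-c)\norm X^2+(1+m_g-c)\norm Y^2+\re[(\lambda z+\bar z-2)X^*K^\top Y].
\]
This form is positive definite if and only if $c<1+\min\{m_f,m_g\}$ and
\[
h(z):=2\sqrt{\lambda(1+m_f-c)(1+m_g-c)}-k|\lambda z+\bar z-2|>0.
\]
The function $h$ is concave, so it suffices to test it on $|z|=r$. Squaring, we find that $r$ is feasible if and only if $r<1+\min\{m_f,m_g\}$ and, for some $\lambda>0$, the polynomial
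\begin{equation}\label{eq:phi}
\phi(c)=(1+m_f-c)(1+m_g-c)-k^2\Big[c^2-c-\frac{r^2}2+\frac{\lambda r^2}4+\frac{4-4c+r^2}{4\lambda}\Big]
\end{equation}
is positive on $[-r,r]$. Its leading coefficient is $1-k^2$.

\paragraph{Item (i).} Let $r=1$ and $k\ge1$. Then $\phi$ is concave, so only $z=\pm1$ matter. With $\lambda=l^2$, the condition is
\[
k<\min\Big\{\frac{2a}{|l-1/l|},\ \frac{2b}{l+3/l}\Big\}\quad\text{for some }l>0.
\]
Both terms increase on $(0,1]$ and decrease on $[\sqrt3,\infty)$. On $[1,\sqrt3]$, the first decreases and the second increases. If $b\le3a$, the best choice is $l^2=3$, which gives $k^2<b^2/3$. Otherwise the two terms cross at $l^2=(b+3a)/(b-a)$, which gives $k^2<(b-a)(b+3a)/4$. Since $b\ge2+a$, both thresholds exceed one. The case $k<1$ follows because $h$ is nonincreasing in $k$.

\paragraph{Item (ii), attainment.} Let $k=\max\{1,\gamma\}$, $m_f=m_g=\gamma k$ and $r_0^2=2+2\gamma k-k^2$. Then $1/r_0$ is the claimed optimum, and $r_0<1+\gamma k$. For $r=r_0$ and $\lambda=k^2/r_0^2$, formula \eqref{eq:phi} reduces to $\phi(c)=(k^2-1)(r_0^2-c^2)$. So $h\ge0$ on $|z|=r_0$. Also $h(0)=2k((1+\gamma k)/r_0-1)>0$. By concavity $h>0$ on $|z|<r_0$, and $r^\star\ge r_0$.

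\paragraph{Item (ii), optimality.} Take any step sizes and a feasible $r>1$. We show $r<r_0$. Let $0\le N\le\min\{1,r-1\}$, $P=r-N$ and $c=1+PN$. Then $c\in[1,r]$ and
\[
4-4c+r^2=(P-N)^2,\qquad r^2-c^2=(P^2-1)(1-N^2).
\]
By the AM--GM inequality, the bracket in \eqref{eq:phi} is at least $c^2-c-rN=N^2(P^2-1)$. Since $\sqrt{m_fm_g}=\gamma k$ and $PN<\min\{m_f,m_g\}$, we also have
\[
\sqrt{(m_f-PN)(m_g-PN)}\le\gamma k-PN.
\]
If $k\le1$, the inequality $\phi(c)>0$ thus gives $\gamma k>PN+kN\sqrt{P^2-1}$, and so $\gamma>PN+N\sqrt{P^2-1}$. If $k\ge1$, we use the stronger inequality $\phi(c)>(k^2-1)(r^2-c^2)$. It holds because the difference of the two sides is affine in $c$ and positive at $\pm r$. In both cases, with $\ell=\max\{1,k\}$,
\begin{equation}\label{eq:dagger}
\gamma\ell>PN+\sqrt{(P^2-1)(\ell^2-1+N^2)}.
\end{equation}
We now choose $N$ according to the size of $\ell$.
\begin{itemize}
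\item If $r(r-2)\le\ell^2\le r^2$, take $N=(r^2-\ell^2)/(2r)$. This is allowed, since also $\ell^2\ge1\ge r(2-r)$. Then $\ell^2=P^2-N^2$, so \eqref{eq:dagger} reads $\gamma\ell>rP-1=(r^2+\ell^2)/2-1$. Hence $r^2<2+2\gamma\ell-\ell^2\le r_0^2$.
\item If $\ell>r$, take $N=0$. Then $\gamma>r-1/r$, so $r^2<2+\gamma^2$. If moreover $\gamma\le1$, then $r<2$ and $r^2<1+\gamma r<1+2\gamma$.
\item If $\ell^2<r(r-2)$, then $r>2$; take $N=1$. Then $\gamma>(r-1)/\ell+\sqrt{r(r-2)}$, so $\gamma^2>r(r-2)+2(r-1)=r^2-2$. Thus $\gamma>1$ and $r^2<2+\gamma^2$. \qed
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:C2}}
We test $r=1$. Let $\varsigma=1$ for Algorithm~1 and $\varsigma=-1$ for Algorithm~2. Put $\theta=\sqrt{m/M}$ and $\nu=1+\theta^2$. On $|z|=1$, let $u=\re p\in[0,2]$, so that $|p|^2=2u$ and $|2-z|^2=1+4u$. For a singular value $k'>0$, \eqref{eq:mode} gives
\[
-Q_\lambda=\Big(\lambda u+\frac{k'^2(1+4u)}M\Big)|X|^2+B|Y|^2+k'\re\big[(\lambda z-(2-\bar z)\zeta)\bar XY\big],
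\]
where $B=m+(2/M+\varsigma\nu)u$ and $\zeta=\nu z_g+2p/M$. Directions in $\ker K^\top$ contribute $B|Y|^2$. Direct computation gives
\[
|\zeta|^2-\frac{4B}M=(1-\theta^2)^2,\qquad\re[\bar z(2-\bar z)\zeta]=\nu(1+u)+\Big(\frac2M+\frac{1+\varsigma}2\nu\Big)(u-2u^2).
\]
The coefficient of $|X|^2$ is positive. So the block is positive definite if and only if four times its determinant,
\[
\Delta(u)=4\lambda uB-k'^2\big[\lambda^2+(1+4u)(1-\theta^2)^2-2\lambda\re[\bar z(2-\bar z)\zeta]\big],
\]
is positive. At the endpoints,
\begin{align*}
\Delta(0)&=k'^2\big((1+\theta)^2-\lambda\big)\big(\lambda-(1-\theta)^2\big),\\
\tfrac M\lambda\Delta(2)&=8(2+\varsigma m)(2+\varsigma M)-k'^2\big[24+6\varsigma(M+m)+H(\lambda)\big],
\end{align*}
with $H(\lambda)=M(\lambda+9(1-\theta^2)^2/\lambda)$.

The minimizer of $H$ is $3(1-\theta^2)>(1-\theta)^2$. Hence the infimum of $H$ over $((1-\theta)^2,(1+\theta)^2)$ is $6(M-m)$ if $\theta\ge\frac12$. If $\theta\le\frac12$, it is $H((1+\theta)^2)=10(M+m)-16\sqrt{mM}$. Substituting these values, some $\lambda$ makes both $\Delta(0)$ and $\Delta(2)$ positive if and only if $k'<\bar k$. Taking $k'=k$ proves necessity. The computation also shows that, for every $\kappa$, the number $\bar k^2$ is at most the first entry of its row in the table and at least the second.

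For sufficiency, let $k<\bar k$. The coefficient of $u^2$ in $\Delta$ is a positive multiple of $\eta-k'^2$, where $\eta=1$ for Algorithm~1 and $\eta=1-(M+m)/2$ for Algorithm~2. The second entry of each row exceeds $\eta$. This is clear for Algorithm~1. For Algorithm~2, the denominator is less than $8$, and $(2-m)(2-M)/4>\eta$.

Choose $k_1\in(k,\bar k)$ with $k_1^2>\eta$, and $\lambda$ such that $\Delta(0),\Delta(2)>0$ at $k'=k_1$. By concavity, $\Delta>0$ on $[0,2]$ at $k'=k_1$, and in particular $B>0$. Now $\Delta$ is affine in $k'^2$ and nonnegative at $k'=0$. So $\Delta>0$ for all $0<k'\le k_1$, and $Q_\lambda$ is negative definite on $|z|=1$.

Finally, the first entry of each row equals $\frac43\alpha\beta$. So $T_0$ has spectral radius less than one by Theorem~\ref{thm:range}. By Proposition~\ref{prop:kyp}, $r=1$ is feasible. \qed

\subsection{Proof of Theorem~\ref{thm:order}}
Under C2, write $m=m_g$ and $M=M_g$, so that $\delta_2=\min\{1,m,\uk^2/M,\uk\sqrt m\}$. Under C3, write $M=\max\{M_f,M_g\}$ and $\bar M=\max\{1,M\}$, so that $\delta_3=\uk^2/\bar M$.

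\paragraph{Lower bound on $1-\rho^\star$.} Let $k\le1$ and $\epsilon=\delta_i/16\le1/16$. We show that $r=\sqrt{1+\epsilon}$ is feasible, which gives $1-\rho^\star\ge\epsilon/(2+2\epsilon)\ge\delta_i/34$. For $|z|\le r$ we have $2\re p\ge|p|^2-\epsilon$. Let $Z\ne0$.

Under C2, take $\lambda=1+m/M<2$. By \eqref{eq:power},
\[
-\tfrac2\lambda Q_\lambda\ge(|p|^2-\epsilon)\norm Z_\Phi^2+S,\qquad S=m\norm Y^2+\norm t^2/M.
\]
If $|p|^2>\epsilon$, the right side is positive, since $S=0$ forces $Y=0$ and $\norm Z_\Phi=\norm X>0$. If $|p|^2\le\epsilon$, then \eqref{eq:mode} gives $\frac34\uk\norm X\le\norm t+\sqrt\epsilon\norm Y$. Hence $S>0$ and
\[
\epsilon\norm Z_\Phi^2\le2\epsilon\norm Z^2\le\frac{8\epsilon}{\uk^2}\norm t^2+\Big(2\epsilon+\frac{8\epsilon^2}{\uk^2}\Big)\norm Y^2\le\frac S2.
\]
So $Q_\lambda<0$ in both cases.

Under C3, take $\lambda=1$. By \eqref{eq:power} and \eqref{eq:mode},
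\[
-2Q_1\ge(|p|^2-\epsilon)\norm Z_\Phi^2+2\norm{(s,t)}^2/\bar M,\qquad\uk\norm Z\le\norm{(s,t)}+|p|\norm{\Phi Z}.
\]
If $|p|^2>\epsilon$, then $Q_1<0$, because $\Phi Z$ and $(s,t)$ cannot both vanish. If $|p|^2\le\epsilon\le\uk^2/16$, then $\uk\norm Z\le2\norm{(s,t)}$. Thus $\epsilon\norm Z_\Phi^2\le\norm{(s,t)}^2/(2\bar M)$, and again $Q_1<0$.

\paragraph{Upper bound on $1-\rho^\star$.} Let the step sizes be arbitrary. A nonzero mode with $q_f,q_g\ge0$ gives $r^\star\le|z|$, and so $1-\rho^\star\le1-1/|z|\le|z|-1$. We use modes along the singular value $\uk$.

Consider \eqref{eq:char} with $\{a,b\}=\{0,M\}$, where $M$ is placed in the block whose smoothness constant it is. The equation is $(1-\uk^2)p^2+Mp+\uk^2=0$. If $M\ge2\uk$, it has a root in $[-2\uk^2/M,0)$, and the corresponding mode has $q_f=q_g=0$. Therefore
\begin{equation}\label{eq:slow}
1-\rho^\star\le2\uk^2/M\quad\text{if }M\ge2\uk.
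\end{equation}

Under C3, if $\uk<1$, then \eqref{eq:char} with $a=b=0$ has a root with $|z|^2=1/(1-\uk^2)$. So $1-\rho^\star\le\min\{1,\uk^2\}\le\uk$ in all cases. If $M<2\uk$, this is at most $2\uk^2/M$. With \eqref{eq:slow}, we get $1-\rho^\star\le2\delta_3$.

Under C2, the mode with $X=0$ and $z=1+m$ gives $1-\rho^\star\le m$. If $M<2\uk$, then $m<4\uk^2/M$. With \eqref{eq:slow}, we get $1-\rho^\star\le4\min\{1,m,\uk^2/M\}$.

It remains to prove $1-\rho^\star\le4D$, where $D=\uk\sqrt m$. This is already known if $m\le4D$. It is also known if $m>1$, since then $\min\{m,\uk^2/M\}\le\uk\le D$. So assume $4D<m\le1$, which implies $\uk^2<1/16$ and $D<1/4$. Take
\[
p=-2D+\mathrm i\sqrt D,\qquad X=1,\qquad Y=\frac{(1+p)\uk}{p+m}.
\]
Then $t=mY$, so $q_g=0$. Since $0\le\re\frac1{p+m}\le m/D$,
\[
-q_f=(1-\uk^2)\re p+\uk^2m+\uk^2(1-m^2)\re\frac1{p+m}\le-\tfrac{15}8D+D^2+D<0.
\]
Finally, $|z|^2=(1+2D)^2+D\le(1+3D)^2$, which gives the bound.

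\paragraph{Best step sizes.} The stated choices give $\delta_i\ge1/\mathcal N_i$. Under C3 this is immediate. Under C2 we have $\uk=1/\chi$, $\uk^2/M=1/\mathcal N_2$ and $m=\mathcal N_2/(\chi^2\kappa)$. Then $m\ge1/\mathcal N_2$ and $\uk\sqrt m\ge1/\mathcal N_2$ by the definition of $\mathcal N_2$.

Conversely, suppose $\rho^\star<1$. Then \eqref{eq:range} holds, by Theorems~\ref{thm:exact} and~\ref{thm:range}. It suffices to show $\delta_i\le2/\mathcal N_i$.

Under C3, $k^2<4/3$ and $M\ge k\Lambda$, so $\delta_3\le k^2/(\chi^2\max\{1,k\Lambda\})\le2/\mathcal N_3$.

Under C2, $k^2<\frac23(2+m)$. If $m>1$, then $\delta_2\le\uk^2/M\le2/(\chi^2\kappa)\le2/\mathcal N_2$. If $m\le1$, then $\uk^2\le2/\chi^2$. Bounding a minimum by geometric means,
\[
\delta_2\le\min\Big\{\Big(m\cdot\frac{\uk^2}M\Big)^{1/2},\ \Big(\frac{\uk^2}M\Big)^{1/3}(\uk\sqrt m)^{2/3}\Big\}=\min\Big\{\frac\uk{\sqrt\kappa},\ \frac{\uk^{4/3}}{\kappa^{1/3}}\Big\}\le\frac2{\mathcal N_2}.
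\]
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:fail}}
Take $K=kI_2$ and the pair $(f_\circ,g_\circ)$ with $m_f=m_g=(k-1)/2$ and $M_f=M_g=10k^2/(k-1)$. All three conditions hold, and $\Phi$ is invertible. Let $\omega_\pm$ have components $x=(1,\pm1)$ and $y=(-1,\pm1)$.

For $(\omega,\omega^+)=(\omega_\mp,\omega_\pm)$, \eqref{eq:st} gives $s=(k,\pm(k-2))$ and $t=(k,\pm(3k-2))$. So $\ip s{x^+}=\ip t{y^+}=2(k-1)$, while $\norm{x^+}^2=\norm{y^+}^2=2$ and $\norm s^2,\norm t^2\le10k^2$. Hence
\[
q_f,\ q_g\ge2(k-1)-(k-1)-(k-1)=0.
\]
If $T$ is $\rho$-Lipschitz in a norm $\nn\cdot$, Proposition~\ref{prop:real} gives $\nn{\omega_+}\le\rho\nn{\omega_-}\le\rho^2\nn{\omega_+}$. Thus $\rho\ge1$. \qed

\subsection{Proof of Theorem~\ref{thm:range}}
\paragraph{One step.} Write the $x$-step as $x^+=\prox_f(x-h)$ or $x^+=x-\nabla f(x)-h$. Apply it to two inputs $(x,h)$ whose difference is $(\xi,\eta)$. Let $\xi^+$ be the difference of the outputs, and $s=\xi-\xi^+-\eta$ the difference of the subgradients used. For a proximal step,
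\begin{equation}\label{eq:proxest}
2\ip s{\xi^+}\ge2m_f\norm{\xi^+}^2\ge m_f(\norm{\xi^+}^2-\norm\xi^2)+\tfrac{m_f}2\norm{\xi^+-\xi}^2.
\end{equation}
For a gradient step, cocoercivity gives
\begin{equation}\label{eq:gradest}
2\ip s{\xi^+}\ge\tfrac2{M_f}\norm s^2+2\ip s{\xi^+-\xi}\ge-\tfrac{M_f}2\norm{\xi^+-\xi}^2.
\end{equation}
Let $\nu_f=1+m_f$ in the first case and $\nu_f=1$ in the second, so that $\nu_f\ge\alpha$. Since $2\ip s{\xi^+}=\norm\xi^2-\norm{\xi^+}^2-\norm{\xi^+-\xi}^2-2\ip\eta{\xi^+}$, we obtain
\begin{equation}\label{eq:block}
\nu_f(\norm\xi^2-\norm{\xi^+}^2)\ge\alpha\norm{\xi^+-\xi}^2+2\ip\eta{\xi^+}.
\end{equation}
The same holds for the $y$-step, with $\beta$ and $\nu_g\ge\beta$.

\paragraph{Descent.} Assume \eqref{eq:range} and translate so that $\omega^\star=0$. Let $d_j=x_j-x_{j-1}$ and $e_j=y_j-y_{j-1}$. We apply \eqref{eq:block} twice against the fixed point and once to consecutive iterates. For $j\ge1$,
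\begin{align}
\nu_f(\norm{x_{j-1}}^2-\norm{x_j}^2)&\ge\alpha\norm{d_j}^2+2\ip{Kx_j}{y_{j-1}},\label{eq:I}\\
\nu_g(\norm{y_{j-1}}^2-\norm{y_j}^2)&\ge\beta\norm{e_j}^2-2\ip{K(x_j+d_j)}{y_j},\label{eq:II}\\
\nu_f(\norm{d_j}^2-\norm{d_{j+1}}^2)&\ge\alpha\norm{d_{j+1}-d_j}^2+2\ip{Kd_{j+1}}{e_j}.\label{eq:III}
\end{align}
Define
\begin{align*}
V_j&=\nu_f\big(\norm{x_j}^2+\tfrac12\norm{d_{j+1}}^2\big)+\nu_g\norm{y_j}^2-2\ip{Kx_j}{y_j},\\
G(a,a',b)&=\alpha\big(\norm a^2+\tfrac12\norm{a'-a}^2\big)+\beta\norm b^2-\ip{K(2a-a')}b.
\end{align*}
Adding \eqref{eq:I}, \eqref{eq:II} and half of \eqref{eq:III} gives
\[
V_{j-1}-V_j\ge G(d_j,d_{j+1},e_j).
\]
Let $\vartheta=\sqrt{3k^2/(4\alpha\beta)}<1$. We have the identity $\norm a^2+\frac12\norm{a'-a}^2=\frac13\norm{2a-a'}^2+\frac16\norm{a+a'}^2$, and the inequality $\ip{Kv}b\le\vartheta(\frac\alpha3\norm v^2+\beta\norm b^2)$. Therefore
\begin{equation}\label{eq:G}
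G(a,a',b)\ge(1-\vartheta)\big(\tfrac\alpha3\norm{2a-a'}^2+\beta\norm b^2\big)+\tfrac\alpha6\norm{a+a'}^2\ge(1-\vartheta)(\alpha\norm a^2+\beta\norm b^2).
\end{equation}
Thus $V_{j-1}-V_j\ge c_1\norm{\omega_j-\omega_{j-1}}^2$ for some $c_1>0$.

\paragraph{Positivity.} Subtract from $V_j$ half of the slack in \eqref{eq:I} at index $j+1$. Then use $\nu_f\ge\alpha$, $\nu_g\ge\beta$ and the first inequality in \eqref{eq:G}:
\begin{align*}
V_j&\ge\tfrac{\nu_f}2\big(\norm{x_j}^2+\norm{x_{j+1}}^2+\norm{d_{j+1}}^2\big)+\tfrac\alpha2\norm{d_{j+1}}^2+\nu_g\norm{y_j}^2-\ip{K(2x_j-x_{j+1})}{y_j}\\
&\ge G(x_j,x_{j+1},y_j)+\alpha\ip{x_{j+1}}{x_{j+1}-x_j}\\
&\ge\tfrac\alpha6\norm{x_j-2x_{j+1}}^2+\tfrac\alpha2\norm{x_{j+1}}^2+(1-\vartheta)\beta\norm{y_j}^2\\
&\ge\tfrac\alpha{14}\norm{x_j}^2+(1-\vartheta)\beta\norm{y_j}^2.
\end{align*}
Since $T$ is Lipschitz, it follows that $c_2\norm{\omega_j}^2\le V_j\le c_3\norm{\omega_j}^2$ for some $c_2,c_3>0$.

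\paragraph{Linear rate.} Let $s_j,t_j$ be the subgradients used to compute $\omega_j$. By \eqref{eq:st},
\begin{equation}\label{eq:res}
(s_j+K^\top y_j,\ t_j-Kx_j)=\Phi(\omega_{j-1}-\omega_j).
\end{equation}
The gradients in the explicit steps are Lipschitz. So $F(\omega_j)$ contains a vector of norm at most a constant times $\norm{\omega_j-\omega_{j-1}}$. By \eqref{eq:IL}, $\norm{\omega_j}^2\le c_4\norm{\omega_j-\omega_{j-1}}^2$. Hence $V_{j-1}\ge(1+c_1/(c_3c_4))V_j$, which proves linear convergence.

\paragraph{Sharpness.} Take $f=\frac a2\norm\cdot^2$, with $a=m_f$ for a proximal step and $a=M_f$ for a gradient step. Choose $g=\frac b2\norm\cdot^2$ likewise. Let $\pi(z)$ be the left side of \eqref{eq:char} with $k'=k$. Then $\pi(0)>0$ and $\pi(-1)=4\alpha\beta-3k^2$. If $\alpha\le0$ or $\beta\le0$, one factor of the first term of $\pi$ vanishes at a point of $[-1,0)$, and $\pi<0$ there. So whenever \eqref{eq:range} fails, $\pi$ has a root $z\in[-1,0)$. The linear map $T$ then has the eigenvalue $1/z\le-1$. \qed

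\subsection{Proof of Theorem~\ref{thm:fast}}
Translate so that $\omega^\star=0$, absorbing the resulting affine terms into $f$ and $g$. Then $f\ge0=f(0)$, $f^*\ge0=f^*(0)$ and $\nabla g(0)=0$. Write $m=m_g$, $M=M_g$ and $E_j=\norm{\omega_j}_\Phi^2$. Note that $\delta=\min\{m,\uk^2/M\}\le\uk$.

\paragraph{Energy.} Pair \eqref{eq:res} with $2\omega_j$ and use $\Phi\succeq0$:
\[
E_{j-1}-E_j\ge2\ip{s_j}{x_j}+2\ip{t_j}{y_j}\ge2\ip{s_j}{x_j}+m\norm{y_j}^2+\norm{t_j}^2/M.
\]
All terms on the right are nonnegative. Let $\mathbf x,\mathbf y,\mathbf s,\mathbf t$ be the sequences on $\mathbb Z$ that equal $x_j,y_j,s_j,t_j$ for $j\ge1$ and vanish for $j\le0$. They are square summable by Theorem~\ref{thm:range}. For sequences, norms and inner products are those of $\ell^2(\mathbb Z)$. With $B^2=E_0/\delta$, summation gives
\begin{equation}\label{eq:energy}
\norm{\mathbf y}^2+\frac{\norm{\mathbf t}^2}{\uk^2}\le B^2,\qquad\frac{\ip{\mathbf x}{\mathbf s}}\uk\le\frac{B^2}2.
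\end{equation}
It remains to bound $\norm{\mathbf x}$.

\paragraph{Filtering.} Let $W$ be the unitary delay, $(W\mathbf x)_j=\mathbf x_{j-1}$. Let $\mathbf a$ and $\mathbf b$ be supported at $j=1$, with values $x_0-K^\top y_0$ and $y_0-Kx_0$. Then $\norm{\mathbf a}^2+\norm{\mathbf b}^2=\norm{\Phi\omega_0}^2\le2E_0$, and the iteration reads
\begin{equation}\label{eq:seq}
(W-I)\mathbf x=\mathbf s+WK^\top\mathbf y-\mathbf a,\qquad(2I-W)K\mathbf x=\mathbf t+(I-W)\mathbf y-\mathbf b.
\end{equation}
Define the normal operator
\[
R=\big((1+\uk)I-W^{-1}\big)^{-1}=\sum_{l\ge0}(1+\uk)^{-l-1}W^{-l}.
\]
It commutes with $W$ and $K$. For $|z|=1$ we have $|1+\uk-\bar z|\ge\max\{\uk,|1-z|\}$ and $|2-z|\ge1$. Hence
\[
\norm R\le1/\uk,\qquad\norm{R(I-W)}\le1,\qquad\norm{(2I-W)^{-1}}\le1.
\]
Also $\sum_{l\ge0}(1+\uk)^{-2l-2}\le1/(2\uk)$, so $\norm{R\mathbf a}^2,\norm{R\mathbf b}^2\le E_0/\uk\le B^2$. The second equation in \eqref{eq:seq} and \eqref{eq:energy} now give
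\begin{equation}\label{eq:low}
\uk\norm{R\mathbf x}\le\norm{RK\mathbf x}=\norm{R^*K\mathbf x}\le\frac{\norm{\mathbf t}}\uk+\norm{\mathbf y}+B\le\tfrac52B.
\end{equation}

\paragraph{Convexity.} For every $l$, the Fenchel--Young inequality gives
\[
\ip{\mathbf x}{W^{-l}\mathbf s}\le\sum_jf(\mathbf x_j)+\sum_jf^*(\mathbf s_j)=\ip{\mathbf x}{\mathbf s},
\]
where the equality holds because $\mathbf s_j\in\partial f(\mathbf x_j)$. The coefficients of $R$ are positive and sum to $1/\uk$. So $\ip{\mathbf x}{RW^{-1}\mathbf s}\le B^2/2$ by \eqref{eq:energy}.

\paragraph{Conclusion.} Since $I=\uk R+RW^{-1}(W-I)$, the first equation in \eqref{eq:seq} and \eqref{eq:low} yield
\begin{align*}
\norm{\mathbf x}^2&=\uk\ip{\mathbf x}{R\mathbf x}+\ip{\mathbf x}{RW^{-1}\mathbf s}+\ip{R^*K\mathbf x}{\mathbf y}-\ip{\mathbf x}{RW^{-1}\mathbf a}\\
&\le\tfrac52B\norm{\mathbf x}+\tfrac12B^2+\tfrac52B^2+B\norm{\mathbf x}.
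\end{align*}
Thus $\norm{\mathbf x}\le\frac{17}4B$ and $\norm{\mathbf x}^2+\norm{\mathbf y}^2\le20B^2$, which is the first claim.

The sequence $E_j$ is nonincreasing and $E_j\le2\norm{\omega_j}^2$. So $NE_N\le40E_0/\delta$ for every $N$. Applying this from any starting iterate gives the second claim. For the stated step sizes, $\delta=1/(2\chi\sqrt\kappa)$ and $k=\frac12$. Then $\frac12I\preceq\Phi\preceq\frac32I$, and the last claim follows. \qed

\subsection{Proof of Corollary~\ref{cor:cv}}
Each step now involves the sum of two subgradient differences, one obeying \eqref{eq:proxest} and the other \eqref{eq:gradest}. Adding the two estimates gives \eqref{eq:block} with $\nu_f=1+m_f$ and the new $\alpha\le\nu_f$. The same holds for $y$.

The descent and positivity steps in the proof of Theorem~\ref{thm:range} therefore apply, with $V_j$ centered at any saddle point. They show that $(\omega_j)$ is bounded and that $\omega_j-\omega_{j-1}\to0$. By continuity, a cluster point $\bar\omega$ is a fixed point, hence a saddle point. Centered at $\bar\omega$, the sequence $V_j$ is nonincreasing and tends to zero along a subsequence. So $\omega_j\to\bar\omega$.

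For sharpness, take the four functions to be multiples of $\norm\cdot^2$ with curvatures $m_f,M_f,m_g,M_g$. The argument used for Theorem~\ref{thm:range} applies to
\[
\pi(z)=(p+m_f+M_fz)(p+m_g+M_gz)+k^2z(2-z),
\]
which again satisfies $\pi(0)>0$ and $\pi(-1)=4\alpha\beta-3k^2$. \qed

\end{document}
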